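# Brauer graph algebras on squared paper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Skowroński proved that the Brauer graph algebras are exactly the indecomposable idempotent algebras of biserial weighted surface algebras. We give a short, self-contained proof in which no surface is built from the Brauer graph. We draw the cycles of one permutation on a square grid and orient the triangles along the drawing. The same drawing shows that the surface can be prescribed in advance, that the triangulation need depend only on the number of edges, and that the ambient algebra can be taken periodic instead of biserial.

## 1. Introduction

Let $K$ be an algebraically closed field. We prove the following theorem.

**Theorem A** (Erdmann–Skowroński [ES2, Theorem 1]). *Let $A$ be a basic, indecomposable, finite-dimensional $K$-algebra of dimension at least $2$. The following are equivalent.*

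(i) *$A$ is a Brauer graph algebra.*

(ii) *$A\cong eBe$ for a biserial weighted surface algebra $B$ and an idempotent $e$ of $B$.*

### Previous work

The proof in [ES2] has three ingredients.

1. It describes the idempotent algebras of a Brauer graph algebra (Proposition 2.7).
2. The $*$-construction enlarges the quiver of $A$ to an abstract triangulation quiver, whose orbits are then computed (Theorem 4.1).
3. Every triangulation quiver is shown to come from a surface (Theorem 3.1). This adapts an induction from [ES1, Theorem 4.11].

The shortest route I know in the literature is sketched in [ES2, Remark 3.2 and §4.8]. One thickens the Brauer graph to a ribbon surface, identifies its boundary components, caps them, and subdivides the caps.

Applying the $*$-construction twice removes self-folded triangles [ES2, Corollary 2]. Applying it three times realizes $A$ inside a periodic weighted surface algebra [ES2, Theorem 4]. The later extension to hybrid algebras [ES3, Theorem 1.1] also uses the $*$-construction. In related earlier work, Demonet [D] realized Brauer graph algebras by partial triangulations and showed that deleting arcs corresponds to taking idempotent algebras. In all these arguments the surface is built from the given graph or quiver.

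### What is new

We keep ingredient 1, with a short complete proof, and replace ingredients 2 and 3 by one explicit drawing in a square. The point is that the definition of a surface algebra allows each triangle to be oriented independently. This lets the cycles of the algebra cross one another in the plane, and the idempotent erases the unwanted crossings. The proof uses no ribbon surfaces, faces, gluing, induction or theory of special biserial algebras.

The same drawing, used only once, gives a stronger statement.

**Theorem B.** *Let $S$ be any compact connected surface, orientable or not, with or without boundary, and let $n\ge1$. There are a simplicial triangulation $T$ of $S$ and a set $F$ of $n$ edges of $T$ with the following property. For every Brauer graph $\Gamma$ with $n$ edges, there are an orientation $\vec T$ of the triangles and a weight function $m$ such that*

$$B_\Gamma\;\cong\; e_F\,B(S,\vec T,m)\,e_F\;\cong\; e_F\,\Lambda(S,\vec T,m,1)\,e_F ,$$

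*and the weighted surface algebra $\Lambda(S,\vec T,m,1)$ is periodic of period $4$.*

Here $e_F$ is the sum of the vertex idempotents belonging to $F$. Taking $S$ to be the sphere recovers Corollary 2 and Theorem 4 of [ES2]. The separate result on socle deformations [ES2, Theorem 3] is not treated here.

Theorem A is proved in Sections 3 and 4, using no outside result except the Krull–Schmidt theorem. Theorem B is deduced in Section 5.

Our drawing is a *cycle diagram* in the sense of Elizalde [E]; see [CM] for the connection with grid diagrams of links. The idea of drawing prescribed crossings and ignoring the extra ones is borrowed from Kauffman's virtual knots [K].

## 2. Definitions

**Brauer graph algebras.** We use the usual half-edge notation. A *Brauer datum* $\Gamma=(H,E,s,\sigma,m)$ consists of:

- finite nonempty sets $H$ of half-edges and $E$ of edges;
- a map $s:H\to E$, each of whose fibres has two elements $h,\bar h$;
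- a permutation $\sigma$ of $H$;
- positive integers $m_h$, constant on the cycles of $\sigma$.

The cycles of $\sigma$ are the vertices of the graph, with their cyclic orderings, and $m$ is the multiplicity. A *Brauer graph* is a Brauer datum whose graph is connected.

The quiver $Q$ of $\Gamma$ has vertex set $E$ and an arrow $h:s(h)\to s(\sigma h)$ for each $h\in H$. Paths are composed from left to right. A *$\sigma$-path* is a path $h\,\sigma(h)\cdots\sigma^{j}(h)$ with $j\geq 0$. Let $B_h$ be the $\sigma$-path that starts with $h$ and runs exactly $m_h$ times around the cycle of $h$. The algebra $B_\Gamma$ is the quotient of $KQ$ by the relations

$$hk=0\quad(k\ne\sigma h), \tag{R1}$$

$$B_h=B_{\bar h}\quad(h\in H). \tag{R2}$$

A *Brauer graph algebra* is an algebra isomorphic to $B_\Gamma$ with $\Gamma$ connected.

**Biserial weighted surface algebras** [ES2, §3]. Let $T$ be a triangulation of a compact connected surface $S$. Let $\vec T$ be a choice, made independently for each triangle, of a cyclic order of its sides.

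The quiver $Q(S,\vec T)$ has the edges of $T$ as its vertices. An oriented triangle $(a\,b\,c)$ contributes three arrows $a\to b\to c\to a$, which a permutation $f$ permutes cyclically in this order. (In a self-folded triangle two of the sides coincide.) A boundary edge contributes a loop fixed by $f$.

Two arrows start and two arrows end at each vertex. Let $g(\alpha)$ be the arrow other than $f(\alpha)$ that starts where $\alpha$ ends. Then $g$ is a permutation of the arrows, and we have the following rule.

> **(G)** If $\beta$ starts where $\alpha$ ends, and the two arrows belong to different triangles, then $\beta=g(\alpha)$.

A *weight function* $m$ assigns a positive integer to each $g$-cycle. The *biserial weighted surface algebra* $B(S,\vec T,m)$ is defined by the relations $\alpha f(\alpha)=0$ and $B_\alpha=B_{\bar\alpha}$, where $B_\alpha$ runs $m_\alpha$ times around the $g$-cycle of $\alpha$. In other words, it is the algebra of the Brauer datum

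$$(\text{arrows},\ \text{edges of }T,\ \text{source map},\ g,\ m).$$

## 3. Erasing edges: proof of (ii) ⇒ (i)

Let $\Gamma$ be a Brauer datum and let $\emptyset\ne F\subseteq E$. Define $\Gamma_F$ by erasing from the cycles of $\sigma$ all half-edges outside $s^{-1}(F)$. Cycles that become empty are discarded, and the others keep their multiplicities. Thus the permutation $\sigma_F$ of $\Gamma_F$ is the first-return map of $\sigma$ on $s^{-1}(F)$. Put $e_F=\sum_{i\in F}e_i$.

**Lemma** (cf. [ES2, Proposition 2.7]). $\;e_FB_\Gamma e_F\cong B_{\Gamma_F}$.

*Proof.* Let $M$ be the quotient of $KQ$ by (R1) alone. It has a basis consisting of the $e_i$ and the $\sigma$-paths. Write $B_\Gamma=M/I$. Call a $\sigma$-path starting with $h$ *long* if it is longer than $B_h$.

The ideal $I$ is spanned by the differences $B_h-B_{\bar h}$ and the long paths. Indeed, $(B_h-B_{\bar h})h=B_hh$, so $I$ contains every long path. Conversely, multiplying a difference or a long path by an arrow, on either side, gives zero or a long path up to sign.

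Define $M_F$ and $I_F$ in the same way for $\Gamma_F$. For $h\in s^{-1}(F)$, let $w_h$ be the shortest $\sigma$-path that starts with $h$ and ends in $F$. Then $w_hw_k=0$ in $M$ unless $k=\sigma_Fh$. So $e_i\mapsto e_i$ and $h\mapsto w_h$ define a homomorphism
$$M_F\to e_FMe_F.$$
It is bijective on the bases, because a $\sigma$-path with both ends in $F$ factors uniquely into paths $w_h$: cut it at its visits to $F$.

A full turn around a cycle is sent to a full turn. Hence the differences and long paths of $M_F$ correspond exactly to those of $M$ with both ends in $F$. So $I_F$ is mapped onto $e_FIe_F$. ∎

Now let $A\cong eBe$ as in (ii), and write $B=B_\Gamma$. Since long paths vanish, the arrows generate a nilpotent ideal of $B$, and the quotient by this ideal is $K^E$. Hence $B=\bigoplus_i e_iB$ is a decomposition into indecomposable modules. By Krull–Schmidt, $eB\cong e_FB$ for some nonempty $F\subseteq E$. Therefore

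$$A\cong\operatorname{End}_B(eB)\cong e_FBe_F\cong B_{\Gamma_F}.$$

As $A$ is indecomposable, $\Gamma_F$ is connected. This proves (i). ∎

## 4. The drawing: proof of (i) ⇒ (ii)

Let $\Gamma$ be a Brauer graph with $n$ edges, and put $N=2n$. Number its half-edges $1,\dots,N$ so that edge $i$ consists of $2i-1$ and $2i$.

Let $S$ be a square board with cells $(x,y)$, where $1\le x,y\le 2N$. Let $T$ be the triangulation obtained by cutting every cell along its south-west to north-east diagonal. In a given cell, write $l,r,b,t$ for the left, right, bottom and top sides, and $d$ for the diagonal. The two triangles of the cell have sides $\{l,d,t\}$ and $\{b,d,r\}$.

**Draw the cycles.** For each half-edge $h$, let *route $h$* consist of the four rook moves

$$(h,h)\xrightarrow{\text{ east }}(h+N,h)\xrightarrow{\text{ north }}(h+N,h+N)\xrightarrow{\text{ west }}(\sigma h,h+N)\xrightarrow{\text{ south }}(\sigma h,\sigma h).$$

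Route $h$ ends where route $\sigma h$ begins. So the routes join up into closed *tours*, one for each cycle of $\sigma$. Here are the two cases with $n=1$, with the tours running anticlockwise.

```
      ┌───────┐          ┌───────────┐
      │       │          │           │
  ┌───┼───┐   │          │   ┌───┐   │
  │   │   │   │          │   │   │   │
  │   └───●───┘          │   └───●───┘
  │       │              │       │
  └───────┘              └───────┘
   σ = (1)(2)              σ = (1 2)
```

Inside a cell, draw a tour as the segment from the midpoint of its entry side to the midpoint of its exit side. The edges of $T$ then cut the tours into *passages*, each leading from one side of a triangle to another.

**Orient the triangles.** Every row and every column contains exactly one rook move. So a cell is visited at most once, unless a horizontal and a vertical move both run straight through it.

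Apart from their endpoints, the east and north moves lie in the region $x>y$, and the west and south moves lie in $x<y$. The two visits to a crossing cell are therefore

$$l\to d\to r\qquad\text{and}\qquad b\to d\to t,$$

or the reverses of both. In the first case orient the two triangles as $(l\,d\,t)$ and $(b\,d\,r)$. In the second case take the opposite orientations. Every other triangle contains at most one passage. Orient it to agree with that passage, or arbitrarily if there is none.

The passages are now distinct arrows of $Q(S,\vec T)$, and consecutive passages lie in different triangles. By (G), *the tours are distinct $g$-cycles*. Give each tour the multiplicity of its $\sigma$-cycle as its weight. Give all other $g$-cycles any weight, say $3$. This defines $B=B(S,\vec T,m)$.

**Erase the other edges.** The north move of route $2i-1$ crosses the east move of route $2i$ in the cell $(2i-1+N,\,2i)$, shown as ● above. Let $d_i$ be the diagonal of this cell, and put $F=\{d_1,\dots,d_n\}$.

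Each route $h$ crosses $F$ exactly once. Let $\alpha_h$ be the passage immediately after this crossing. The two arrows starting at $d_i$ are then $\alpha_{2i-1}$ and $\alpha_{2i}$. Following $g$ from $\alpha_h$, the next arrow with source in $F$ is $\alpha_{\sigma h}$, because route $\sigma h$ follows route $h$.

Thus $h\mapsto\alpha_h$ and $i\mapsto d_i$ identify $\Gamma$, multiplicities included, with the datum obtained from that of $B$ by erasing the edges outside $F$. By the Lemma, $e_FBe_F\cong B_\Gamma$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Any surface.** Take a finite simplicial triangulation of the given surface $S$, and place a small affine copy of the triangulated board in the interior of one triangle. Triangulate the rest of that triangle by straight segments, without new vertices. The resulting triangulation $T$ is simplicial, and both $T$ and $F$ depend only on $S$ and $n$.

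Orient the triangles outside the board arbitrarily. The tours never meet the boundary of the board, so Section 4 applies unchanged and gives $B_\Gamma\cong e_FB(S,\vec T,m)e_F$.

**The periodic algebra.** Every tour has at least four passages, and every other $g$-cycle has weight $3$. So each $B_\alpha$ has length at least $3$. Under this condition the weighted surface algebra $\Lambda=\Lambda(S,\vec T,m,1)$ of [ES1] is defined. It is the quotient of $KQ(S,\vec T)$ by the relations

$$\alpha f(\alpha)=A_{\bar\alpha},\qquad \alpha\, f(\alpha)\,g(f(\alpha))=0,$$

where $A_\alpha$ is $B_\alpha$ without its last arrow. We use two published facts about these algebras.

- **Basis** ([ES1, §5]; see also [ES3, Lemma 2.6]). In $\Lambda$ we have $B_\alpha=B_{\bar\alpha}$. If $\alpha$ and $\bar\alpha$ start at $i$, then $e_i\Lambda$ has a basis consisting of $e_i$, the path $B_\alpha$, and the proper initial subpaths of positive length of $B_\alpha$ and $B_{\bar\alpha}$.
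- **Periodicity** ([ES1, Theorem 1.2]). The algebra $\Lambda$ is periodic of period $4$ unless it is a singular tetrahedral algebra.

A tetrahedral algebra has six simple modules. Our $T$ has more than six edges, so $\Lambda$ is periodic of period $4$.

Let $w_h$ be the path along a tour that starts with $\alpha_h$ and ends at the next visit to $F$. It has length at least $2$, since no triangle has two sides in $F$. Suppose that $w_h$ and $w_k$ are composable and $k\neq\sigma h$. If $\beta$ is the last arrow of $w_h$, then $g(\beta)=\alpha_{\sigma h}$, so $w_k$ begins with $f(\beta)\,g(f(\beta))$. Hence $w_hw_k=0$ in $\Lambda$, which is (R1). Relation (R2) holds because $B_\alpha=B_{\bar\alpha}$ in $\Lambda$.

So $e_i\mapsto e_{d_i}$ and $h\mapsto w_h$ define a homomorphism $B_\Gamma\to e_F\Lambda e_F$. By the description of $I$ in the Lemma, $B_\Gamma$ has a path basis of the same form as that of $\Lambda$. Cutting paths at their visits to $F$ shows that this basis is mapped bijectively onto the basis paths of $\Lambda$ with both ends in $F$. The homomorphism is therefore an isomorphism. ∎

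**Remark.** The fixed triangulation has a cost. The board has $32n^2$ triangles, whereas one application of the $*$-construction gives $2n$, and our orientation depends on a numbering of the half-edges. The freedom to orient the triangles independently is also essential to the method. For a coherent orientation of a closed oriented surface $S$, the $g$-cycles just circle the vertices of $T$, so erasing edges produces only Brauer graphs that embed in $S$.
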